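\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pr}{\partial}
\newcommand{\Cc}{\mathring{C}^{0,\alpha}}

\begin{document}

\title{A Short Proof of Singularity Formation for the axi-symmetric $3D$ Euler Equations in Corner Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elgindi and Jeong showed that, for every $\epsilon>0$, a finite-energy strong solution of the axi-symmetric $3D$ Euler equations in $\{r\ge 1+\epsilon|z|\}$ can lose regularity in finite time. We give a short proof of this theorem, including the local theory it requires. The equations are solved in an algebra of functions having radial limits at the corner. These limits satisfy a $1D$ system exactly, so there is no approximate solution and no remainder to estimate. A quadratic barrier replaces the Green's function of the sector, and a convexity argument reduces the $1D$ system to the inequality $\ddot y\ge ce^y$. For explicit initial data, the singularity appears no later than $t=\pi\sqrt{1+\epsilon^2}$.
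\end{abstract}

\tableofcontents

\section{Introduction}

The first finite-energy strong solutions of the $3D$ Euler equations known to become singular were found by Elgindi and Jeong \cite{EJ}, in domains with a circular edge. The mechanism behind their example is simple, but its justification occupies \cite{EJ} and a large part of the companion paper \cite{EJB}. We show here that it can be justified in a few pages, using only textbook facts about elliptic equations near a flat boundary.

\subsection{The $3D$ Euler Equations}

An ideal fluid in a region of $\mathbb{R}^3$ obeys
\begin{equation}\label{eq:Euler}
\pr_t u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,
\end{equation}
with $u$ tangent to the boundary. Its vorticity is $\omega=\nabla\times u$. Let $L^2_\sigma$ be the $L^2$ closure of the divergence-free test fields, and let $\mathbb{P}$ be the orthogonal projection onto it. By a \emph{strong solution} on $[0,T^*)$ we mean a field $u\in L^\infty_{loc}([0,T^*);L^2_\sigma\cap W^{1,\infty})$ such that $u(t)=u_0-\int_0^t\mathbb{P}(u\cdot\nabla u)$. In particular, strong solutions have finite energy. The question is whether $\nabla u$ can become unbounded in finite time. As in \cite{EJ}, we consider the domains given in cylindrical coordinates by
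$$\Omega^{3D}_\epsilon=\{(r,\theta,z): r\ge 1+\epsilon|z|\},\qquad \epsilon>0 .$$

\subsection{Previous Works}

\subsubsection{Scale-invariant solutions}

Elgindi and Jeong developed the theory of scale-invariant solutions, and of the spaces $\Cc$ containing them, in \cite{EJSI}. They used it to prove blow-up for the Boussinesq system in \cite{EJB} and for the Euler equations in \cite{EJ}; see also \cite{EJO} and the survey \cite{DE}. The proof in \cite{EJ} has three parts.
\begin{enumerate}
\item The Biot--Savart law is estimated in $\Cc$ and in $C^\alpha$. This uses the Green's function of a sector, a chain of $H^1$, $H^2$, $L^4$ and kernel bounds, and the method of continuity.
\item A $1D$ system is shown in \cite{EJB} to be locally well-posed and to have singular solutions.
\item Such a solution is cut off and subtracted from the Euler solution, and the remainders are estimated in $C^\alpha\times C^{1,\alpha}$.
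\end{enumerate}
We know of no other proof of their theorem.

\subsubsection{Other blow-up results}

Singularities of $C^{1,\alpha}$ solutions were later constructed by Elgindi \cite{E} in $\mathbb{R}^3$ and by Chen and Hou \cite{CH1} in a cylinder. Bang and Cheskidov \cite{BC} recently gave a short construction without swirl in $\mathbb{R}^3$ for $\alpha<1/3$. For smooth data there is the computer-assisted work of Chen and Hou \cite{CH2}. There are also the multiscale constructions in the 2026 preprints of OpenAI \cite{O}, of Alp\"oge, Buckmaster and Coiculescu \cite{ABC}, and of Shao, Wei and Zhang \cite{SWZ}, the last of which is axi-symmetric. These works concern other domains, and we use none of them.

\subsubsection{Elliptic problems in corners}

Logarithmic coordinates at a corner are classical \cite{K}, as is the combination of barriers with local Schauder estimates; see \cite[Chapter 6]{GT}, and \cite{AK} for H\"older regularity at corners. For the $2D$ Euler equations, Itoh, Miura and Yoneda \cite{IMY} used the Green's function to show that the velocity vanishes linearly at an acute corner. Higher-order weighted H\"older estimates on sectors appear in recent work of Choi \cite{C}.

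\subsection{Symmetries}

\subsubsection{Rotation and reflection}

For an axi-symmetric flow put $v=(v_1,v_2)=(u^r,u^z)$, $\Gamma=ru^\theta$ and $D_t=\pr_t+v\cdot\nabla$, where $\nabla=(\pr_r,\pr_z)$ on functions of $(r,z)$. Then \eqref{eq:Euler} becomes
\begin{equation}\label{eq:axi}
\begin{gathered}
D_t\Big(\frac{\omega^\theta}{r}\Big)=\frac{\pr_z(\Gamma^2)}{r^4},\qquad D_t\Gamma=0,\\
v=\frac1r(\pr_z\psi,-\pr_r\psi),\qquad L\psi:=\Delta\psi-\frac1r\pr_r\psi=r\omega^\theta .
\end{gathered}
\end{equation}
Here $\Delta=\pr_r^2+\pr_z^2$, and $\psi$ is the solution which vanishes on the boundary and has finite energy $\int r^{-1}|\nabla\psi|^2\,drdz$. Set $\eta=r-1$. The cross-section of $\Omega_\epsilon^{3D}$ and its upper half are the sectors
$$A_\epsilon=\{\epsilon|z|\le\eta\},\qquad \Omega_\epsilon=\{0\le\epsilon z\le\eta\}.$$
We solve \eqref{eq:axi} in $\Omega_\epsilon$, whose angle is acute, and reflect across $z=0$ at the end.

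\subsubsection{Scaling}

Write $x=(\eta,z)$ and let $[\,\cdot\,]_\alpha$ be the H\"older seminorm. The norm used in \cite{EJ},
$$\|h\|_{\Cc}=\|h\|_{L^\infty}+\big[\,|x|^\alpha h\,\big]_\alpha ,$$
is invariant under dilations about the corner $x=0$. We work in a smaller space $\X$, defined precisely in Section \ref{sec:prelim}. Its elements obey scale-invariant bounds of every order and have a limit at the corner along each ray. Passing to this limit respects sums, products, angular derivatives and, as we shall prove, the Biot--Savart law. It therefore turns a solution of \eqref{eq:axi} in $\X$ into an exact solution of a $1D$ system on the same time interval.

\subsection{Main Results}

The first theorem supplies the local theory.

\begin{mainthm}[Local well-posedness]\label{thm:A}
Let $\epsilon>0$. Suppose that $\omega_0^\theta$ and $u_0^\theta$ are compactly supported in $\Omega_\epsilon$ and that $\omega^\theta_0,u^\theta_0,\nabla u^\theta_0\in\X$. Then there are $T^*\in(0,\infty]$ and a solution of \eqref{eq:axi} with
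$$\omega^\theta,\ u^\theta,\ \nabla u^\theta\in C^1([0,T^*);\X),$$
whose supports remain bounded on compact time intervals. Its velocity is the only strong solution with these data. If $T^*<\infty$, then $\int_0^{T^*}\|\omega(t)\|_{L^\infty}dt=\infty$.
\end{mainthm}

The second is the main theorem of \cite{EJ} (Theorem B there), with explicit data and a bound on the blow-up time.

\begin{mainthm}[Finite time singularity formation]\label{thm:B}
Let $\epsilon>0$ and $0<\alpha<1$. Take a smooth function $\chi$ with $\chi(r)=1$ for $r\le2$ and $\chi(r)=0$ for $r\ge3$, and set
\begin{equation}\label{eq:data}
\omega_0^\theta=0,\qquad u_0^\theta=\frac{\chi(r)}{r}\Big(1-\frac{z^2}{2(r-1)}\Big).
\end{equation}
There is a time $0<T^*\le\pi\sqrt{1+\epsilon^2}$ such that \eqref{eq:axi} has a unique compactly supported solution with these data and with $\omega^\theta,\nabla u^\theta\in C([0,T^*);\Cc(\Omega_\epsilon))$, and
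\begin{equation}\label{eq:blow}
\int_0^{T^*}\big(\|\omega^\theta(t)\|_{L^\infty}+\|\nabla u^\theta(t)\|_{L^\infty}\big)\,dt=\infty .
\end{equation}
Extending $\omega^\theta$ oddly and $u^\theta$ evenly in $z$ gives a solution on $A_\epsilon$ with $\omega^\theta,\nabla u^\theta\in C([0,T^*);\Cc(A_\epsilon))$.
\end{mainthm}

\begin{corollary}\label{cor:3D}
For every $\epsilon>0$, equation \eqref{eq:Euler} has a finite-energy solution in $\Omega^{3D}_\epsilon$ which lies in $W^{1,\infty}([0,T]\times\Omega_\epsilon^{3D})$ for all $T<1$ and satisfies $\int_0^1\|\omega(t)\|_{L^\infty}dt=\infty$.
\end{corollary}

\begin{remark}
The relation to \cite{EJ,EJB} is as follows.
\begin{itemize}
\item The geometry, the $1D$ system and the discovery that it preserves monotonicity are due to Elgindi and Jeong. Our inequalities $g'\ge0$ and $Q''\ge0$ are their inequalities $g'\ge0$ and $P+P''\ge0$ in another angular variable. No result of those papers is assumed here.
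\item Part 3 of their proof is no longer needed. Neither are the $C^\alpha$ estimates at the corner, nor any existence or continuation theory for the $1D$ system. The rest of Part 1 is replaced by Lemma \ref{lem:ell}.
\item We do not revisit their separate theorem on global regularity without swirl. Local existence for general $\Cc$ data is not needed for Theorem \ref{thm:B}; see Remark \ref{rem:rough}.
\end{itemize}
\end{remark}

\subsection*{Organization of the paper}

Section \ref{sec:prelim} introduces the space $\X$, and Section \ref{sec:eqs} rewrites the equations in coordinates adapted to it. The $1D$ system is treated in Section \ref{sec:1d} and the Biot--Savart law in Section \ref{sec:ell}. Theorem \ref{thm:A} is proved in Section \ref{sec:lwp}, and Theorem \ref{thm:B} and its corollary in Section \ref{sec:blow}.

\section{Preliminaries}\label{sec:prelim}

Fix $\epsilon>0$ and $0<\alpha<1$; constants may depend on both. Put $m=1/\epsilon$. The coordinates
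$$\xi=\log\eta,\qquad s=z/\eta$$
identify $\Omega_\epsilon\setminus\{0\}$ with the strip $\Sigma=\mathbb{R}\times[0,m]$. The corner is sent to $\xi=-\infty$, and dilations become translations in $\xi$. We use the same letter for a function in both coordinate systems, and we distinguish $\pr=(\pr_\xi,\pr_s)$ from $\nabla=(\pr_\eta,\pr_z)$. The two are related by
\begin{equation}\label{eq:chain}
\nabla(\eta h)=(h+\pr_\xi h-s\pr_sh,\ \pr_sh).
\end{equation}
``Compactly supported'' always means ``vanishing for large $r$''.

For integers $k\ge0$ let $\|h\|_k=\sum_{|\gamma|\le k}\|\pr^\gamma h\|_{C^\alpha(\Sigma)}$, and write $\|h\|_\infty$ for the supremum norm. Covering $\Sigma$ by translates of a rectangle, we get
\begin{equation}\label{eq:equiv}
\|h\|_k\simeq\sup_{\lambda>0}\|h(\lambda\,\cdot)\|_{C^{k,\alpha}(K)},\qquad K=\Omega_\epsilon\cap\{1\le\eta\le2\}.
\end{equation}
In particular $\|h\|_0\simeq\|h\|_{\Cc(\Omega_\epsilon)}$, since both are comparable to
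$$\|h\|_\infty+\sup_{0<|x-x'|\le|x|/2}|x|^\alpha\frac{|h(x)-h(x')|}{|x-x'|^\alpha}.$$
In the same way, $\Cc(A_\epsilon)$ is identified with $C^\alpha(\mathbb{R}\times[-m,m])$.

\begin{definition}
The space $\X$ consists of the functions $h$ such that $\|h\|_k<\infty$ for all $k$ and the \emph{trace}
$$\bar h(s)=\lim_{\xi\to-\infty}h(\xi,s)$$
exists for each $s\in[0,m]$. Its topology is given by the norms $\|\cdot\|_k$.
\end{definition}

The space $\X$ is an algebra. It is complete, because the existence of a trace survives uniform limits. By the Arzel\`a--Ascoli theorem, the translates $h(\xi+\tau,s)$ converge to $\bar h(s)$ locally uniformly with all derivatives as $\tau\to-\infty$. Hence $\X$ is closed under $\pr$, and the trace is a continuous homomorphism $\X\to C^\infty([0,m])$ with
$$\overline{\pr_sh}=\bar h',\qquad \overline{\pr_\xi h}=0 .$$
The functions $s$, $1/r$ and $\eta/r$ lie in $\X$, with traces $s$, $1$ and $0$. Every smooth compactly supported function of $r\in[1,\infty)$ also lies in $\X$.

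\begin{lemma}[Linear transport]\label{lem:tr}
Let $b=(b_1,b_2)$ be a vector field with $b_2=0$ on $\pr\Sigma$ and let $B$ be a square matrix, both with entries in $C([0,T];\X)$. For $W_0\in\X$, the problem
\begin{equation}\label{eq:lin}
\pr_tW+b\cdot\pr W=BW,\qquad W(0)=W_0,
\end{equation}
has a unique classical solution, and $W\in C^1([0,T];\X)$.
\end{lemma}

\begin{proof}
The flow of $b$ preserves $\Sigma$, and all derivatives of positive order of the flow and of its inverse are bounded. Integration along characteristics therefore gives a unique solution, with each $\|W(t)\|_k$ bounded on $[0,T]$. By the equation, $W$ is Lipschitz, and then $C^1$, in time in each of these norms.

It remains to find the trace. The characteristic through the point $(\tau,s)$ at time $t$ stays in the set $\{\xi\le\tau+T\sup|b|\}$. On this set $b$, $B$ and $W_0$ differ from their traces by $o(1)$ as $\tau\to-\infty$, uniformly in time since $[0,T]$ is compact. By continuous dependence for ordinary differential equations, $W(t,\tau,s)$ converges to the solution of $\pr_t\bar W+\bar b_2\bar W'=\bar B\bar W$ with data $\bar W_0$.
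\end{proof}

\section{The equations near the corner}\label{sec:eqs}

We use the unknowns
$$f=-r\omega^\theta,\qquad \rho=1-\Gamma^2,\qquad \varphi=\psi/\eta^2 .$$
They turn \eqref{eq:axi} into
\begin{equation}\label{eq:frho}
D_tf=\frac{2v_1}{r}f+\frac{\pr_z\rho}{r^2},\qquad D_t\rho=0,\qquad -L\psi=f .
\end{equation}
Since $D_t\xi=v_1/\eta$ and $D_ts=(v_2-sv_1)/\eta$, we have $D_t=\pr_t+b\cdot\pr$, where
\begin{equation}\label{eq:vb}
v=\frac\eta r\big(\pr_s\varphi,\ s\pr_s\varphi-2\varphi-\pr_\xi\varphi\big),\qquad
b=\frac1r\big(\pr_s\varphi,\ -2\varphi-\pr_\xi\varphi\big).
\end{equation}
Note that $b_2=0$ on $\pr\Sigma$, because $\varphi$ vanishes there. Differentiating the equation for $\rho$, we find that $U=(f,\pr_\eta\rho,\pr_z\rho)$ solves
\begin{equation}\label{eq:U}
\pr_tU+b\cdot\pr U=BU,\qquad
B=\begin{pmatrix}2v_1/r&0&r^{-2}\\0&-\pr_\eta v_1&-\pr_\eta v_2\\0&-\pr_zv_1&-\pr_zv_2\end{pmatrix}.
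\end{equation}
This is a closed system, as $b$ and $B$ are determined by the first component of $U$.

If $f$, $\rho/\eta$ and $\varphi$ have traces $g$, $Q$ and $F$, then letting $\xi\to-\infty$ in \eqref{eq:frho} leads to
\begin{align}
&\pr_tg-2Fg'=Q',\label{eq:g}\\
&\pr_tQ-2FQ'=-F'Q,\label{eq:Q}\\
&(1+s^2)F''-2sF'+2F=-g,\qquad F|_{s=0}=F|_{s=m}=0.\label{eq:F}
\end{align}
Primes denote $\pr_s$, and the left side of \eqref{eq:F} is $\Delta\big(\eta^2F(z/\eta)\big)$. Up to normalization, this is the system of \cite{EJB}, written in terms of the slope $s$ instead of the polar angle. The passage to the limit is justified in Section \ref{sec:blow}.

\section{Blow-up for the $1D$ system}\label{sec:1d}

The advantage of the variable $s$ is that \eqref{eq:F} implies two simple identities, both checked by differentiation:
\begin{equation}\label{eq:ids}
F'''=-\frac{g'}{1+s^2},\qquad \Big(\frac{F-sF'}{1+s^2}\Big)'=\frac{sg}{(1+s^2)^2}.
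\end{equation}

\begin{theorem}\label{thm:1d}
Suppose that $g,Q,F\in C^1([0,T);C^\infty([0,m]))$ solve \eqref{eq:g}--\eqref{eq:F} with $g(0,s)=0$ and $Q(0,s)=s^2$. Then $T\le\pi\sqrt{1+\epsilon^2}$.
\end{theorem}

\begin{proof}
Let $\bar D=\pr_t-2F\pr_s$. Its characteristics fix the two endpoints. By \eqref{eq:Q}, we have $Q\ge0$, $Q(t,0)=0$ and $Q(t,m)>0$. From $\bar DQ'=F'Q'-F''Q$ we get $Q'(t,0)=0$. Then \eqref{eq:g} gives $g(t,0)=0$, and \eqref{eq:F} gives $F''(t,0)=0$.

Differentiate \eqref{eq:g} once and \eqref{eq:Q} twice. With the first identity in \eqref{eq:ids}, this yields
$$\bar Dg'=2F'g'+Q'',\qquad \bar DQ''=\frac{Q}{1+s^2}\,g'+3F'Q''.$$
Along each characteristic this is a linear system for $(g',Q'')$ with nonnegative off-diagonal coefficients and initial value $(0,2)$. Therefore
$$g'\ge0,\qquad Q''\ge0 .$$
It follows that $Q'\ge0$ and $F'''\le0$. As $F''(t,0)=0$, the function $F$ is concave, and so $F\ge0$. Thus \eqref{eq:g} gives the pointwise inequality
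$$\pr_tg\ge Q'\ge0 .$$

Now set $y(t)=\log\big(Q(t,m)/m^2\big)$. Evaluating \eqref{eq:Q} at $s=m$ and integrating the second identity in \eqref{eq:ids}, we obtain
$$\dot y=-F'(t,m)=\frac{1+m^2}{m}\int_0^m\frac{sg}{(1+s^2)^2}\,ds .$$
In particular $y(0)=\dot y(0)=0$. By convexity, $\int_0^msQ'\,ds=mQ(t,m)-\int_0^mQ\,ds\ge\frac m2Q(t,m)$. Hence
$$\ddot y\ge\frac{1}{m(1+m^2)}\int_0^msQ'\,ds\ge\frac{Q(t,m)}{2(1+m^2)}=\frac{e^y}{2(1+\epsilon^2)} .$$
So $\dot y>0$ for $t>0$. Multiplying by $\dot y$ and integrating gives $(1+\epsilon^2)\dot y^2\ge e^y-1$. Every $t<T$ therefore satisfies
\[
t\le\sqrt{1+\epsilon^2}\int_0^\infty\frac{dy}{\sqrt{e^y-1}}=\pi\sqrt{1+\epsilon^2}.\qedhere
\]
\end{proof}

\section{Elliptic Estimates}\label{sec:ell}

\subsection{Classical estimates away from the corner}

Let $K'=\Omega_\epsilon\cap\{\frac12\le\eta\le3\}$. Suppose that $\phi\in H^1(K')$ is bounded, vanishes on $K'\cap\pr\Omega_\epsilon$, and solves $-\Delta\phi+c\,\pr_\eta\phi=h$ with $c$ smooth. Then, for $k\ge0$ and $2\le q<\infty$,
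\begin{align}
\|\phi\|_{C^{k+2,\alpha}(K)}&\le C_k\big(\|\phi\|_{L^\infty(K')}+\|h\|_{C^{k,\alpha}(K')}\big),\label{eq:S1}\\
\|\phi\|_{C^1(K)}+q^{-1}\|\nabla^2\phi\|_{L^q(K)}&\le C\big(\|\phi\|_{L^\infty(K')}+\|h\|_{L^\infty(K')}\big).\label{eq:S2}
\end{align}
The constants are independent of $q$, and depend on $c$ only through bounds for $\|c\|_{C^{k,\alpha}(K')}$ and $\|c\|_{L^\infty(K')}$ respectively.

These are the standard local estimates in the interior and at a flat boundary. The Schauder estimate \eqref{eq:S1} is in \cite[Corollary 6.7 and Section 6.4]{GT}, and the $C^1$ bound is in \cite[Corollary 8.36]{GT}. Given the $C^1$ bound on a slightly larger set, the $L^q$ bound follows by cutting off, reflecting oddly across the boundary, and applying the Calder\'on--Zygmund inequality $\|\nabla^2\phi\|_{L^q(\mathbb{R}^2)}\le Cq\|\Delta\phi\|_{L^q(\mathbb{R}^2)}$ for compactly supported $\phi$ \cite[Chapters II and III]{S}.

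\subsection{Estimates on $\Omega_\epsilon$}

Let $H$ be the space of functions which vanish on $\pr\Omega_\epsilon$ and satisfy $\|\psi\|_H^2=\int r^{-1}|\nabla\psi|^2<\infty$. Poincar\'e's inequality on vertical segments gives
$$\int_{\Omega_\epsilon}\frac{\psi^2}{r\eta^2}\le m^2\|\psi\|_H^2 .$$
Hence $H$ is a Hilbert space, and cutting off at large $\eta$ shows that test functions are dense in it. Since $r^{-1}L=\operatorname{div}(r^{-1}\nabla)$, the Riesz representation theorem provides a unique solution $\psi\in H$ of $-L\psi=f$ for each bounded, compactly supported $f$.

\begin{lemma}\label{lem:ell}
Let $f$ be compactly supported with $\|f\|_0<\infty$, and let $\varphi=\psi/\eta^2$. Then, with constants independent of the support,
\begin{gather}
\|\varphi\|_{k+2}\le C_k\|f\|_k\quad(k\ge0),\qquad \|\varphi\|_{C^1(\Sigma)}\le C\|f\|_\infty,\label{eq:E1}\\
\|\varphi\|_{C^2(\Sigma)}\le C\big(1+\|f\|_\infty\log(e+\|f\|_0)\big).\label{eq:E2}
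\end{gather}
If $f\in\X$, then $\varphi\in\X$, and the traces $g=\bar f$ and $F=\bar\varphi$ satisfy \eqref{eq:F}.
\end{lemma}

\begin{proof}
\emph{Step 1: The barrier.} The polynomial $w=z(\eta-\epsilon z)/(2\epsilon)$ satisfies
$$0\le w\le\frac{\eta^2}{8\epsilon^2},\qquad -Lw=1+\frac{z}{2\epsilon r}\ge1\qquad\text{in }\Omega_\epsilon .$$
Let $\psi_n$ solve $-L\psi_n=f$ in the triangle $\Omega_\epsilon\cap\{\eta<n\}$ with zero boundary values. The weak maximum principle gives $|\psi_n|\le\|f\|_\infty w$. The $\psi_n$ are the orthogonal projections of $\psi$ onto an increasing sequence of subspaces whose union is dense in $H$, so they converge to $\psi$. Hence
\begin{equation}\label{eq:bar}
|\psi|\le C\|f\|_\infty\,\eta^2 .
\end{equation}

\emph{Step 2: Rescaling.} For $\lambda>0$, the function $\psi^\lambda(x)=\lambda^{-2}\psi(\lambda x)=\eta^2\varphi(\lambda x)$ obeys the same bound \eqref{eq:bar} and solves
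\begin{equation}\label{eq:resc}
-\Delta\psi^\lambda+\frac{\lambda}{1+\lambda\eta}\,\pr_\eta\psi^\lambda=f(\lambda\,\cdot).
\end{equation}
On $K'$, the coefficient and each of its derivatives are bounded independently of $\lambda$. Thus \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:equiv} give \eqref{eq:E1}. Next, compare $\nabla^2\psi^\lambda$ with its average over the intersection of $K$ with a disc of radius $\delta\le1$. By \eqref{eq:S1} and \eqref{eq:S2},
$$\|\nabla^2\psi^\lambda\|_{L^\infty(K)}\le Cq\,\delta^{-2/q}\|f\|_\infty+C\delta^\alpha\|f\|_0 .$$
The choice $q=\frac2\alpha\log(e+\|f\|_0)$ and $\delta=e^{-q}$ proves \eqref{eq:E2}.

\emph{Step 3: The trace.} Let $f\in\X$. By Step 2, the family $\psi^\lambda$ is precompact in $C^2_{loc}(\Omega_\epsilon\setminus\{0\})$. By \eqref{eq:bar} and \eqref{eq:resc}, each limit point $\psi^0$ as $\lambda\to0$ satisfies
$$-\Delta\psi^0=g(z/\eta),\qquad \psi^0|_{\pr\Omega_\epsilon}=0,\qquad |\psi^0|\le C|x|^2 .$$
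There is at most one such function. Indeed, take polar coordinates $(R,\vartheta)$ in the sector, whose angle is $l=\arctan m<\pi/2$. The difference of two such functions is harmonic, so its coefficient of $\sin(j\pi\vartheta/l)$ has the form $aR^{j\pi/l}+a'R^{-j\pi/l}$ for each $j\ge1$. Since $j\pi/l>2$, this is $O(R^2)$ on $(0,\infty)$ only if $a=a'=0$.

Consequently $\psi^\lambda$ converges as $\lambda\to0$, and so does $\psi^\lambda(1,s)$, which is the value of $\varphi$ at $(\xi,s)=(\log\lambda,s)$. Thus $\varphi\in\X$ and $\psi^0=\eta^2F(z/\eta)$. The equation for $\psi^0$ is \eqref{eq:F}.
\end{proof}

By \eqref{eq:chain} and \eqref{eq:vb}, the lemma yields the following bounds for the coefficients of \eqref{eq:U}:
\begin{gather}
\|v\|_\infty\le C\|f\|_\infty,\qquad \|b\|_{k+1}+\|B\|_k\le C_k(1+\|f\|_k),\label{eq:C1}\\
\|\pr b\|_\infty+\|B\|_\infty\le C\big(1+\|f\|_\infty\log(e+\|f\|_0)\big).\label{eq:C2}
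\end{gather}
Since $\varphi$ is linear in $f$, the coefficients associated with two functions $f$ and $\tilde f$ satisfy
\begin{equation}\label{eq:C3}
\|b-\tilde b\|_{k+1}+\|B-\tilde B\|_k\le C_k\|f-\tilde f\|_k .
\end{equation}
Finally, $b$ and $B$ have entries in $\X$ whenever $f\in\X$.

\section{Local well-posedness}\label{sec:lwp}

With these bounds, \eqref{eq:U} is an ordinary transport system on a strip. We solve it by Picard iteration, and obtain the blow-up criterion by the argument of Beale, Kato and Majda \cite{BKM}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
\textit{(i) A priori estimates.} Suppose that $\pr_tW+b\cdot\pr W=E$. Follow $W$ along one characteristic, and its H\"older quotient along a pair of characteristics. Since $\Sigma$ is convex, this gives
\begin{equation}\label{eq:T0}
\|W(t)\|_0\le\|W(0)\|_0+C\int_0^t\big(\|\pr b\|_\infty\|W\|_0+\|E\|_0\big).
\end{equation}
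Now let $W$ solve \eqref{eq:lin}, with $b$ and $B$ generated by some $f$. Apply \eqref{eq:T0} to $\pr^\gamma W$ for $|\gamma|\le k$. The Leibniz rule and \eqref{eq:C1} give
\begin{equation}\label{eq:Tk}
\|W(t)\|_k\le\|W(0)\|_k+C_k\int_0^t\Big((1+\|f\|_{k-1})\|W\|_k+\|f\|_k\|W\|_0\Big),
\end{equation}
where $\|f\|_{-1}$ is read as $\|f\|_0$.

\medskip
\textit{(ii) Existence.} Let $\Gamma_0=ru_0^\theta$ and $U_0=(-r\omega_0^\theta,-2\Gamma_0\nabla\Gamma_0)\in\X$, and put $N=\|U_0\|_0$. Start from $U^0(t)=U_0$. Given $U^n$, let $v^n,b^n,B^n$ be generated by its first component, and use Lemma \ref{lem:tr} to solve
$$\pr_tU^{n+1}+b^n\cdot\pr U^{n+1}=B^nU^{n+1},\qquad U^{n+1}(0)=U_0 .$$
The support of $U^{n+1}$ moves with the bounded velocity $v^n$. It stays compact, so the iteration is well defined.

If $\|U^n\|_0\le2N$ on $[0,T]$, then \eqref{eq:Tk} gives $\|U^{n+1}\|_0\le Ne^{C(1+N)T}$ there. Choose $T=c/(1+N)$ with $c$ small. Then $\|U^n\|_0\le2N$ on $[0,T]$ for all $n$, and by \eqref{eq:C1} all supports lie in a fixed bounded set.

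The higher norms are bounded on the same interval, by induction on $k$. Indeed, if $\|U^n\|_{k-1}$ is bounded uniformly in $n$, then \eqref{eq:Tk} is a linear Gronwall inequality for $\max_{j\le n}\|U^j(t)\|_k$ with constants independent of $n$.

The difference $W^n=U^{n+1}-U^n$ vanishes at $t=0$ and satisfies
$$\pr_tW^n+b^n\cdot\pr W^n=B^nW^n+(B^n-B^{n-1})U^n-(b^n-b^{n-1})\cdot\pr U^n .$$
By \eqref{eq:T0}, \eqref{eq:C3} and Gronwall's inequality, $\|W^n(t)\|_0\le C\int_0^t\|W^{n-1}\|_0$. Hence $\|W^n\|_0\le C(CT)^n/n!$. Interpolating with the higher bounds, we see that $U^n$ converges in $C([0,T];\X)$. The limit $U$ solves \eqref{eq:U}, and so belongs to $C^1([0,T];\X)$.

To recover the swirl, let $v$ be the velocity generated by the first component $f$ of $U$, and solve $D_t\Gamma=0$ with data $\Gamma_0$. The gradient of any function transported by $v$ satisfies the linear system given by the last two rows of \eqref{eq:U}. Lemma \ref{lem:tr} therefore shows that $\Gamma,\nabla\Gamma\in C^1([0,T];\X)$, and that $\nabla(1-\Gamma^2)$ coincides with the last two components of $U$. Thus $\omega^\theta=-f/r$ and $u^\theta=\Gamma/r$ solve \eqref{eq:axi} and have the stated regularity.

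\medskip
\textit{(iii) Uniqueness.} Consider any solution of \eqref{eq:axi} on $[0,T]$ such that $\omega^\theta,u^\theta$ have bounded support and $\omega^\theta,\nabla u^\theta$ are bounded in $\Cc$. We check that its velocity $u$ is a strong solution. It is bounded in $W^{1,\infty}$ by \eqref{eq:C1}. It is bounded in $L^2_\sigma$ because $\psi$ is bounded in $H$, where test functions are dense. The $\theta$-component of $\pr_tu+u\cdot\nabla u$ is $r^{-1}D_t\Gamma=0$, and the curl of its $(r,z)$-component is $rD_t(\omega^\theta/r)-r^{-3}\pr_z(\Gamma^2)=0$. As $\Omega_\epsilon$ is simply connected, the $L^2$ field $u(t)-u_0+\int_0^tu\cdot\nabla u$ is a gradient, and $\mathbb{P}$ annihilates it.

If $u$ and $\tilde u$ are two strong solutions, their difference $V$ satisfies
$$\frac12\frac{d}{dt}\|V\|_{L^2}^2=-\int(V\cdot\nabla u)\cdot V-\frac12\int\tilde u\cdot\nabla|V|^2\le\|\nabla u\|_{L^\infty}\|V\|_{L^2}^2 .$$
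The second integral vanishes because $\tilde u$ is bounded, divergence-free and tangent to the boundary, while $|V|^2\in L^1$. So $V(0)=0$ implies $V=0$. In particular, the solution from (ii) has a maximal interval of existence $[0,T^*)$ in $\X$.

\medskip
\textit{(iv) Blow-up criterion.} Suppose that $T^*<\infty$ and $\int_0^{T^*}\|\omega\|_\infty<\infty$. Let $M(t)$ be the maximum of $r$ on the image of the initial supports under the flow of $v$. We have $|f|=r|\omega^\theta|$, $|\nabla\Gamma|=r|(\omega^r,\omega^z)|$ and $|\Gamma|\le\|\Gamma_0\|_\infty$. Hence
$$\|U\|_\infty\le CM\|\omega\|_\infty .$$
By \eqref{eq:C1}, $M(t)\le M(0)+C\int_0^tM\|\omega\|_\infty$. Thus $M$ is bounded, and $\int_0^{T^*}\|U\|_\infty<\infty$.

Now apply \eqref{eq:T0} to $U$, using \eqref{eq:C1}, \eqref{eq:C2} and $\|BU\|_0\le C(\|B\|_\infty\|U\|_0+\|B\|_0\|U\|_\infty)$. For $Y=e+\|U\|_0$ we obtain
$$Y(t)\le Y(0)+C\int_0^t(1+\|U\|_\infty)\,Y\log Y .$$
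So $Y$ is bounded on $[0,T^*)$. The existence time in (ii) depends only on this norm. Restarting from a time close to $T^*$ extends the solution beyond $T^*$, which contradicts maximality.
\end{proof}

\begin{remark}\label{rem:rough}
Although we do not need it, the same proof handles compactly supported data with only $\omega_0^\theta,\nabla u_0^\theta\in\Cc$. Mollify $U_0$ on the strip and cut it off for $\xi<-j$. This gives data in $\X$ which are bounded in $\|\cdot\|_0$ and converge locally uniformly. By (ii), the corresponding solutions of \eqref{eq:U} exist on a common interval, with uniformly bounded supports and $\|\cdot\|_0$ norms. They are Lipschitz along characteristics, hence equicontinuous, so a subsequence converges locally uniformly. The stream functions then converge in $H$, and by \eqref{eq:E1} in $C^2_{loc}$, so the limit solves \eqref{eq:U} along characteristics. The remaining steps give a unique solution with $\omega^\theta,\nabla u^\theta\in L^\infty_{loc}([0,T^*);\Cc)$ and the same blow-up criterion.
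\end{remark}

\section{Proof of Blow-Up}\label{sec:blow}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For the data \eqref{eq:data} we have $\Gamma_0=\chi\cdot(1-\eta s^2/2)$. By \eqref{eq:chain}, $u_0^\theta$ and $\nabla u_0^\theta$ belong to $\X$. Theorem \ref{thm:A} gives a solution on a maximal interval $[0,T^*)$. It is continuous in time with values in $\X\subset\Cc$, and it is unique in the class of Theorem \ref{thm:B} by step (iii) above.

\medskip
\textit{The lifespan is finite.} The function $\sigma=\rho/\eta$ solves $D_t\sigma=-b_1\sigma$. Its initial value equals $s^2-\eta s^4/4$ for $\eta\le1$ and $1/\eta$ for $\eta\ge2$, so it lies in $\X$ and has trace $s^2$. By Lemmas \ref{lem:tr} and \ref{lem:ell}, the functions $f$, $\sigma$ and $\varphi$ all belong to $C^1([0,T^*);\X)$. Call their traces $g$, $Q$ and $F$. They satisfy \eqref{eq:F} by Lemma \ref{lem:ell}, and $\bar b=(F',-2F)$ by \eqref{eq:vb}. Since $\pr_z\rho=\pr_s\sigma$, the evolution equations in \eqref{eq:frho} read
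$$\pr_tf+b\cdot\pr f=2\,\frac\eta r\,b_1f+\frac{\pr_s\sigma}{r^2},\qquad \pr_t\sigma+b\cdot\pr\sigma=-b_1\sigma .$$
Every factor here belongs to $\X$. Taking traces gives exactly \eqref{eq:g} and \eqref{eq:Q} on $[0,T^*)$, with $g(0,s)=0$ and $Q(0,s)=s^2$. By Theorem \ref{thm:1d},
$$T^*\le\pi\sqrt{1+\epsilon^2}.$$
Theorem \ref{thm:A} now gives $\int_0^{T^*}\|\omega\|_\infty=\infty$. Since $|\omega|\le|\omega^\theta|+|\nabla u^\theta|+\|\Gamma_0\|_\infty$, this proves \eqref{eq:blow}.

\medskip
\textit{Extension to $A_\epsilon$.} On the line $z=0$ we have $v_2=0$, and therefore $\pr_zv_1=\omega^\theta=-f/r$. Along the characteristics in this line,
$$D_tf=\frac{2v_1}{r}f-\frac{2\Gamma}{r^2}\,\pr_z\Gamma,\qquad D_t\pr_z\Gamma=\frac{\pr_\eta\Gamma}{r}f-\pr_zv_2\,\pr_z\Gamma .$$
This is a linear homogeneous system for $(f,\pr_z\Gamma)$ with zero initial data. Hence $\omega^\theta$ and $\pr_zu^\theta$ vanish on $z=0$ for all $t<T^*$. Their odd extensions, and the even extension of $\pr_ru^\theta$, therefore lie in $C([0,T^*);\Cc(A_\epsilon))$. The equations are invariant under this reflection, with $u^r,u^\theta,p$ even and $u^z,\psi$ odd. Since $u^z=\psi=0$ on $z=0$, the extended velocity is Lipschitz, and it is a strong solution in $\Omega_\epsilon^{3D}$.
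\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3D}]
Take the solution just constructed. On compact time intervals $\pr_tu^\theta$ and $\pr_tf$ are bounded. So is $\pr_tv$, by \eqref{eq:C1} applied to $\pr_tf$. Hence $u\in W^{1,\infty}([0,T]\times\Omega^{3D}_\epsilon)$ for every $T<T^*$. The rescaled solution $T^*u(T^*t,\cdot)$ has the required properties.
\end{proof}

\end{document}
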